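# A Short Proof of the Rate Dualities for Multi-hop MIMO Amplify-and-Forward Relay Networks with Linear Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study multi-hop MIMO amplify-and-forward (AF) relay networks with any number of sources, destinations and relays. Liu, Lau and Liu showed that such a network has the same achievable region as its dual, both under one linear constraint on the whole network and under one linear constraint per hop. We give a short, self-contained proof of both dualities. Every data link and every hop becomes a state of one finite Markov chain, and the dual scheme is read off from a stationary distribution. Balance at a hop says that the hop has the same cost in both directions. Balance at a link implies, by the Cauchy–Schwarz and AM–GM inequalities, that the link loses no rate. No stream decomposition, SINR duality or one-hop network duality is used. The original stream-wise dual transformations are recovered as a special case.

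**Index Terms**—Multi-hop MIMO Networks, Amplify and Forward, Relay, Duality, Balance Equations

## I. Introduction

Duality allows a transmitter design problem to be solved in the reversed network, where it is often easier. For AF relaying, dualities under total and per-hop power constraints were obtained in [2] for single-antenna terminals, in [3] for two-hop MIMO multiaccess and broadcast channels (MAC/BC), and in [4] for multi-hop MIMO systems. Liu, Lau and Liu [1] extended them to the *B-MAC AF relay network*, which allows many sources and destinations, a general pattern of interference cancellation, and general linear constraints. Their main results are the *Type I duality*, for a single network constraint, and the *Type II duality*, for per-hop constraints [1, Theorems 3 and 5].

The proof in [1] has several layers. Type I is reduced to the one-hop rate duality of [5]. That result splits each link into streams, uses the optimality of MMSE receivers with successive cancellation, and applies the SINR duality of [6]. Type II is then deduced from Type I through a family of scaled dual networks and a Perron–Frobenius eigenproblem. Other methods are known for one hop. Hunger and Joham [7] avoid cancellation within a link by decorrelating its streams, and then match the SINRs stream by stream. The minimax method of Yu [8] was extended to interference networks in [9] and [10], and gives a proof of weighted sum-rate duality in [9]. These works do not treat per-hop constraints, and we know of no other proof of the full result of [1].

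In this paper, we treat links and hops in the same way and obtain both dualities from one construction. The contributions are as follows.

- **One weight per link:** The dual covariance of a link is taken to be a multiple of $\mathbf G=\boldsymbol\Omega^{-1}-(\boldsymbol\Omega+\mathbf H\boldsymbol\Sigma\mathbf H^\dagger)^{-1}$. A single linear equation then guarantees the rate of the whole link, for any input, optimal or not.
- **One balance system for the network:** The link equations and the per-hop cost equations together are the balance equations of a Markov chain, so they have a nonnegative solution. This gives Type II directly. Merging the hops into one state gives Type I.

Several ingredients come from earlier work. Scaled conjugate transposes of the relay matrices are used in [1]–[4]. One scaling factor per user is used in the mean-square-error duality of [11]. The matrix $\mathbf G$ appears as the dual covariance at stationary points in [1], [5], [8], and as an iteration step in [9], [12]. The inequality in Lemma 1 is implicit in the saddle-point analysis of [9]; here it gets a direct proof of a few lines. To our knowledge, the new steps are to choose the multiples of $\mathbf G$ so that every individual rate is kept, and to determine them jointly with the relay scalings by balance.

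Section II sets up the model and states two lemmas. Section III proves the dualities, and Section IV concludes. The calculations are in the Appendix.

## II. System Model and Preliminaries

We write $|\mathbf A|$ for the determinant and $\mathbf A\langle\mathbf X\rangle$ for $\mathbf A\mathbf X\mathbf A^\dagger$. Thus
$$\operatorname{Tr}\big(\mathbf Y\,\mathbf A\langle\mathbf X\rangle\big)=\operatorname{Tr}\big(\mathbf X\,\mathbf A^\dagger\langle\mathbf Y\rangle\big).\tag{1}$$

### A. B-MAC AF Relay Network

The model is that of [1]. There are $L$ data links and $Q$ relay clusters. Link $l$ runs from source $T_l$ to destination $R_l$, and links may share terminals. The sources form cluster $0$ and the destinations form cluster $Q+1$. For $0\le q\le Q$, *hop* $q$ joins clusters $q$ and $q+1$.

The channel matrices are $\mathbf H_0^k$ from $T_k$ to cluster $1$, $\mathbf H_q$ from cluster $q$ to cluster $q+1$ for $1\le q<Q$, and $\mathbf H_Q^l$ from cluster $Q$ to $R_l$. Link $k$ has a Gaussian input with covariance $\boldsymbol\Sigma_k\succeq0$. The Gaussian noise has covariance $\mathbf W_q$ at relay cluster $q$ and $\mathbf W_{Q+1}^l$ at $R_l$. Cluster $q$ multiplies its received signal by a block diagonal matrix $\mathbf F_q$, with one block per relay. For $1\le p\le q\le Q$, define the transfer matrices
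$$\begin{gathered}\mathbf B_{p,q}=\mathbf F_q\mathbf H_{q-1}\mathbf F_{q-1}\cdots\mathbf H_p\mathbf F_p,\\ \mathbf U_{q,k}=\mathbf B_{1,q}\mathbf H_0^k,\qquad \mathbf V_{l,p}=\mathbf H_Q^l\mathbf B_{p,Q},\qquad \check{\mathbf H}_{l,k}=\mathbf H_Q^l\mathbf B_{1,Q}\mathbf H_0^k.\end{gathered}\tag{2}$$

### B. Achievable Rate and Linear Constraints

Cancellation is described by a binary coupling matrix $\boldsymbol\Phi=[\phi_{l,k}]$ with zero diagonal, where $\phi_{l,k}=1$ means that link $k$ interferes with link $l$. The transmit covariance of cluster $q$ and the interference-plus-noise covariance of link $l$ are
$$\boldsymbol\Sigma_q^R=\sum_{k=1}^L\mathbf U_{q,k}\langle\boldsymbol\Sigma_k\rangle+\sum_{p=1}^{q}\mathbf B_{p,q}\langle\mathbf W_p\rangle,\tag{3}$$
$$\boldsymbol\Omega_l=\sum_{k=1}^L\phi_{l,k}\check{\mathbf H}_{l,k}\langle\boldsymbol\Sigma_k\rangle+\sum_{p=1}^{Q}\mathbf V_{l,p}\langle\mathbf W_p\rangle+\mathbf W_{Q+1}^l.\tag{4}$$
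Link $l$ has rate $\mathcal I_l=\log\big|\mathbf I+\check{\mathbf H}_{l,l}\langle\boldsymbol\Sigma_l\rangle\,\boldsymbol\Omega_l^{-1}\big|$. Given constraint matrices $\hat{\mathbf W}_0^k$ and $\hat{\mathbf W}_q$, the *costs* of the hops are
$$P_0^{\rm tx}=\sum_{k=1}^L\operatorname{Tr}(\hat{\mathbf W}_0^k\boldsymbol\Sigma_k),\qquad P_q^{\rm tx}=\operatorname{Tr}(\hat{\mathbf W}_q\boldsymbol\Sigma_q^R),\quad 1\le q\le Q.\tag{5}$$

The *single network linear constraint* is $\sum_{q=0}^QP_q^{\rm tx}\le P_T$. The *per-hop linear constraint* is $P_q^{\rm tx}\le P_q$ for $0\le q\le Q$. The *achievable region* consists of the nonnegative vectors dominated by $(\mathcal I_1,\dots,\mathcal I_L)$ for some $\boldsymbol\Sigma,\mathbf F$ that meet the constraint.

**Assumption 1** (Nonsingularity). The noise covariances and the constraint matrices are positive definite.

The same assumption is made in [1, Appendix B]. Remark 1 discusses semidefinite matrices.

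### C. The Dual Network

**Definition 1** (Dual network [1]). In the dual network, every hop is reversed and every channel matrix is conjugate transposed. The $\hat{\mathbf W}$'s become the noise covariances, the $\mathbf W$'s become the constraint matrices, and the coupling matrix is $\boldsymbol\Phi^T$.

Let $\hat{\boldsymbol\Sigma}_l$ and $\hat{\mathbf F}_q$ be the dual input covariances and relay matrices. Define $\hat{\mathbf B},\hat{\mathbf U},\hat{\mathbf V}$ by (2) with $\hat{\mathbf F}_q^\dagger$ in place of $\mathbf F_q$, and put $\hat{\mathbf H}_{k,l}=(\mathbf H_Q^l\hat{\mathbf B}_{1,Q}\mathbf H_0^k)^\dagger$. The counterparts of (3) and (4) are
$$\hat{\boldsymbol\Sigma}_p^R=\sum_{l=1}^L\hat{\mathbf V}_{l,p}^\dagger\langle\hat{\boldsymbol\Sigma}_l\rangle+\sum_{q=p}^{Q}\hat{\mathbf B}_{p,q}^\dagger\langle\hat{\mathbf W}_q\rangle,\tag{6}$$
$$\hat{\boldsymbol\Omega}_k=\sum_{l=1}^L\phi_{l,k}\hat{\mathbf H}_{k,l}\langle\hat{\boldsymbol\Sigma}_l\rangle+\sum_{q=1}^{Q}\hat{\mathbf U}_{q,k}^\dagger\langle\hat{\mathbf W}_q\rangle+\hat{\mathbf W}_0^k.\tag{7}$$
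Dual link $k$ has rate $\hat{\mathcal I}_k=\log\big|\mathbf I+\hat{\mathbf H}_{k,k}\langle\hat{\boldsymbol\Sigma}_k\rangle\,\hat{\boldsymbol\Omega}_k^{-1}\big|$. The transmitter of hop $p$ is now cluster $p+1$, so the dual costs are
$$\hat P_Q^{\rm tx}=\sum_{l=1}^L\operatorname{Tr}(\mathbf W_{Q+1}^l\hat{\boldsymbol\Sigma}_l),\qquad \hat P_p^{\rm tx}=\operatorname{Tr}(\mathbf W_{p+1}\hat{\boldsymbol\Sigma}_{p+1}^R),\quad 0\le p<Q.\tag{8}$$
The two dual constraints are $\sum_q\hat P_q^{\rm tx}\le P_T$ and $\hat P_q^{\rm tx}\le P_q$ for all $q$.

The dual is again a B-MAC AF relay network, its own dual is the original network, and each hop keeps its budget. To prove that the two regions are equal, it therefore suffices to prove one inclusion for all networks.

### D. Two Elementary Lemmas

**Lemma 1** (Reversal of one link). *Let $\boldsymbol\Omega\succ0$, $\mathbf N\succ0$, $\boldsymbol\Sigma\succeq0$ and $\mathbf G=\boldsymbol\Omega^{-1}-(\boldsymbol\Omega+\mathbf H\boldsymbol\Sigma\mathbf H^\dagger)^{-1}$. If $\operatorname{Tr}(\boldsymbol\Sigma\mathbf N)=\operatorname{Tr}(\mathbf G\boldsymbol\Omega)$, then*
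$$\big|\mathbf I+\mathbf H^\dagger\mathbf G\mathbf H\,\mathbf N^{-1}\big|\ \ge\ \big|\mathbf I+\mathbf H\boldsymbol\Sigma\mathbf H^\dagger\,\boldsymbol\Omega^{-1}\big|.$$

Appendix A contains the proof.

Let $\mathbf M$ be a square matrix with nonnegative entries, and call its indices *states*. A row vector $\mathbf x$ is *balanced at state $j$* if
$$\sum_ix_iM_{i,j}=x_j\sum_iM_{j,i}.\tag{9}$$
A *balanced vector* of $\mathbf M$ is a nonzero $\mathbf x\ge0$ that is balanced at every state. We write $i\to j$ if $M_{i,j}>0$. The next lemma is the classical existence of a stationary distribution.

**Lemma 2** (Balanced vectors). *Every such $\mathbf M$ has a balanced vector. For any balanced vector, $x_i>0$ and $i\to j$ imply $x_j>0$.*

*Proof.* Let $\mathbf S$ be the diagonal matrix of row sums of $\mathbf M$. For small $\epsilon>0$, the matrix $\boldsymbol\Pi=\mathbf I+\epsilon(\mathbf M-\mathbf S)$ is stochastic. For a probability vector $\mathbf y$, any limit point $\mathbf x$ of the averages $\frac1n\sum_{t=0}^{n-1}\mathbf y\boldsymbol\Pi^t$ is a probability vector with $\mathbf x\boldsymbol\Pi=\mathbf x$. This is (9) for all $j$. If $x_i>0$ and $i\to j$, the left side of (9) is positive, so $x_j>0$. ∎

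## III. Duality Results for Multi-hop B-MAC AF Relay Networks

We first express the requirements on a dual scheme as balance equations, and then deduce the two dualities.

### A. Network Balance

Fix $\boldsymbol\Sigma$ and $\mathbf F$. If $\mathcal I_l>0$, put
$$\mathbf G_l=\boldsymbol\Omega_l^{-1}-\big(\boldsymbol\Omega_l+\check{\mathbf H}_{l,l}\langle\boldsymbol\Sigma_l\rangle\big)^{-1}.$$
If $\mathcal I_l=0$, put $\mathbf G_l=\mathbf I$. In both cases $\mathbf G_l$ is positive semidefinite and nonzero.

Take as states the links $1,\dots,L$ and the hops, written $\bar0,\dots,\bar Q$. Define the nonnegative matrix $\mathbf M$ by the following table. Its rows list the terms of $\operatorname{Tr}(\mathbf G_l\boldsymbol\Omega_l)$ and of $P_q^{\rm tx}$.
$$\begin{array}{c|ccc}
M_{i,j}&j=k&j=\bar p,\ p<Q&j=\bar Q\\ \hline
i=l&\phi_{l,k}\operatorname{Tr}\big(\mathbf G_l\check{\mathbf H}_{l,k}\langle\boldsymbol\Sigma_k\rangle\big)&\operatorname{Tr}\big(\mathbf G_l\mathbf V_{l,p+1}\langle\mathbf W_{p+1}\rangle\big)&\operatorname{Tr}\big(\mathbf G_l\mathbf W_{Q+1}^l\big)\\
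i=\bar q,\ q\ge1&\operatorname{Tr}\big(\hat{\mathbf W}_q\mathbf U_{q,k}\langle\boldsymbol\Sigma_k\rangle\big)&1_{\{p<q\}}\operatorname{Tr}\big(\hat{\mathbf W}_q\mathbf B_{p+1,q}\langle\mathbf W_{p+1}\rangle\big)&0\\
i=\bar0&\operatorname{Tr}\big(\hat{\mathbf W}_0^k\boldsymbol\Sigma_k\big)&0&0
\end{array}\tag{10}$$

**Theorem 1** (Network balance). *Let $\mathbf x\ge0$ have positive hop weights $d_q=x_{\bar q}$, $0\le q\le Q$. In the dual network, use*
$$\hat{\boldsymbol\Sigma}_l=\frac{x_l}{d_Q}\,\mathbf G_l,\qquad\hat{\mathbf F}_q=\sqrt{\frac{d_q}{d_{q-1}}}\;\mathbf F_q^\dagger.\tag{11}$$

1. *At the state $\bar p$, the left and right sides of (9) equal $d_p\hat P_p^{\rm tx}$ and $d_pP_p^{\rm tx}$, respectively.*
2. *If $\mathbf x$ is balanced at link $k$, then $\hat{\mathcal I}_k\ge\mathcal I_k$.*

Appendix B proves this by summing the rows and columns of (10). Note that $\hat{\mathbf F}_q$ has the same block diagonal form as $\mathbf F_q$.

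### B. Type I Duality

**Definition 2** (Link-wise Type I transformation). Merge the hop states of $\mathbf M$ into one state $*$ by adding their rows and adding their columns. Take a balanced vector of the merged matrix, and apply (11) with its link weights and with $d_0=\dots=d_Q=x_*$.

**Theorem 2** (Type I duality). *For any $\boldsymbol\Sigma,\mathbf F$, Definition 2 gives a dual scheme with $\hat{\mathbf F}_q=\mathbf F_q^\dagger$ for all $q$, $\hat{\mathcal I}_l\ge\mathcal I_l$ for all $l$, and $\sum_q\hat P_q^{\rm tx}=\sum_qP_q^{\rm tx}$. Hence the network and its dual have the same achievable region under the single network linear constraint.*

*Proof.* Every link satisfies $l\to*$, because $\operatorname{Tr}(\mathbf G_l\mathbf W_{Q+1}^l)>0$. So $x_*>0$ by Lemma 2, and Theorem 1 applies. When the hop weights are equal, merging does not change (9) at a link, which gives the rates. The equation at $*$ is the sum of the equations at the hops, so it reads $x_*\sum_q\hat P_q^{\rm tx}=x_*\sum_qP_q^{\rm tx}$. ∎

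### C. Type II Duality

Call $\boldsymbol\Sigma,\mathbf F$ *nondegenerate* if some $\boldsymbol\Sigma_k$ is nonzero and every $\mathbf F_q$ is nonzero.

**Definition 3** (Link-wise Type II transformation). For nondegenerate $\boldsymbol\Sigma,\mathbf F$, apply (11) with a balanced vector of $\mathbf M$.

**Theorem 3** (Type II duality). *For any $\boldsymbol\Sigma,\mathbf F$, there is a dual scheme with $\hat{\mathcal I}_l\ge\mathcal I_l$ for all $l$ and $\hat P_q^{\rm tx}=P_q^{\rm tx}$ for all $q$. In the nondegenerate case it is given by Definition 3. Hence the network and its dual have the same achievable region under the per-hop linear constraint.*

*Proof.* In the nondegenerate case, choose $k$ with $\boldsymbol\Sigma_k\ne0$. The entries $\operatorname{Tr}(\mathbf G_l\mathbf W_{Q+1}^l)$, $\operatorname{Tr}(\hat{\mathbf W}_q\mathbf F_q\langle\mathbf W_q\rangle)$ and $\operatorname{Tr}(\hat{\mathbf W}_0^k\boldsymbol\Sigma_k)$ of (10) are positive. So $l\to\bar Q$ for every link $l$, and
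$$\bar Q\to\overline{Q-1}\to\cdots\to\bar0\to k\to\bar Q.$$
Every hop can thus be reached from every state, and Lemma 2 gives $d_q>0$ for all $q$. Theorem 1 now gives both the rates and the costs.

In the degenerate case all rates $\mathcal I_l$ are zero, so only the costs must be matched. Take all $\hat{\boldsymbol\Sigma}_l=a_Q\mathbf I$ and $\hat{\mathbf F}_{p+1}=\sqrt{a_p}\,\mathbf I$. Once $a_Q,\dots,a_{p+1}$ are fixed, $\hat P_p^{\rm tx}$ is a positive constant times $a_p$, so it can be set equal to $P_p^{\rm tx}$. ∎

Theorems 3 and 5 of [1] are phrased in terms of particular stream-wise transformations. These turn out to be Definitions 2 and 3 applied to the network in which each stream is a separate link.

**Corollary 1** (Stream-wise transformations). *Whenever they are defined, the Type I and Type II dual transformations of [1, Definitions 3 and 5] have the rate and cost properties stated in Theorems 2 and 3, respectively.*

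Appendix C restates these transformations and makes the identification. Theorems 2 and 3 do not depend on it.

*Remark 1 (Semidefinite matrices).* The Type I argument uses Assumption 1 only to get $l\to*$ and $\boldsymbol\Omega_l,\hat{\boldsymbol\Omega}_l\succ0$. It therefore holds unchanged for semidefinite $\mathbf W$'s and $\hat{\mathbf W}$'s, provided the total noise terms in (4) and (7) are nonsingular. For Type II, Assumption 1 cannot simply be dropped. Take a scalar network with $L=Q=1$ and $\hat W_1=0$, and let all channels, all budgets and all other $W$'s and $\hat W$'s equal $1$. The dual reaches SNR $1$ with $\hat\Sigma=\hat F=1$. The forward SNR is at most $|F|^2/(1+|F|^2)<1$, so the regions differ.

*Remark 2 (Comparison with the original proof).* The argument of [1] first solves for the stream powers by SINR duality. It substitutes the resulting matrix inverse into an eigenproblem for the relay scalings, and then needs Type I to show that the eigenvalue is $1$. Here Lemma 1 removes the streams and their receivers. Keeping the link and hop weights in one system removes the inverse and the eigenvalue computation, because the forward quantities to be matched are exactly the row sums of $\mathbf M$.

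## IV. Conclusion

Both dualities of the B-MAC AF relay network follow from one nonnegative matrix indexed by the links and the hops. Its row sums describe the forward network, and its weighted column sums describe the dual. A stationary distribution balances the two, which preserves the costs and, by a determinant inequality, loses no rate. Each dual transformation is computed from one linear system with at most $L+Q+1$ unknowns, whatever the numbers of antennas and streams.

## Appendix

### A. Proof of Lemma 1

Let $\mathbf T=\boldsymbol\Sigma^{1/2}$, of size $n\times n$, and put
$$\mathbf Y=\boldsymbol\Omega^{-1}\mathbf H\mathbf T,\qquad\mathbf J=\mathbf I+\mathbf T\mathbf H^\dagger\mathbf Y=\mathbf I+\mathbf Y^\dagger\boldsymbol\Omega\mathbf Y\succ0.$$
The right side of the claimed inequality equals $|\mathbf J|$. The matrix inversion lemma gives $\mathbf G=\mathbf Y\mathbf J^{-1}\mathbf Y^\dagger$, so
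$$\operatorname{Tr}(\boldsymbol\Sigma\mathbf N)=\operatorname{Tr}(\mathbf G\boldsymbol\Omega)=\operatorname{Tr}\big(\mathbf J^{-1}(\mathbf J-\mathbf I)\big)=n-\operatorname{Tr}\mathbf J^{-1}.\tag{12}$$
Consider the $2n\times n$ matrices
$$\mathbf X=\begin{bmatrix}\mathbf J^{1/2}\\ \mathbf N^{-1/2}\mathbf H^\dagger\mathbf Y\end{bmatrix},\qquad\mathbf Z=\begin{bmatrix}\mathbf J^{-1/2}\\ \mathbf N^{1/2}\mathbf T\end{bmatrix},$$
which satisfy $\mathbf Z^\dagger\mathbf X=\mathbf J$. By (12), $\mathbf Z^\dagger\mathbf Z=\mathbf J^{-1}+\mathbf T\mathbf N\mathbf T$ has trace $n$. The AM–GM inequality for its eigenvalues gives $|\mathbf Z^\dagger\mathbf Z|\le1$.

By the Cauchy–Binet formula, $|\mathbf Z^\dagger\mathbf X|$ is the inner product of the vectors of $n\times n$ minors of $\mathbf Z$ and $\mathbf X$. The Cauchy–Schwarz inequality therefore yields
$$|\mathbf J|^2\le|\mathbf Z^\dagger\mathbf Z|\,|\mathbf X^\dagger\mathbf X|\le\big|\mathbf J+\mathbf Y^\dagger\mathbf H\mathbf N^{-1}\mathbf H^\dagger\mathbf Y\big|=|\mathbf J|\,\big|\mathbf I+\mathbf H^\dagger\mathbf G\mathbf H\mathbf N^{-1}\big|,$$
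where the last step uses $|\mathbf I+\mathbf{AB}|=|\mathbf I+\mathbf{BA}|$. Divide by $|\mathbf J|$. ∎

### B. Proof of Theorem 1

By (3)–(5), the row sums of (10) are
$$\sum_jM_{l,j}=\operatorname{Tr}(\mathbf G_l\boldsymbol\Omega_l),\qquad\sum_jM_{\bar q,j}=P_q^{\rm tx}.\tag{13}$$
The scalars in (11) telescope, so $\hat{\mathbf B}_{p,q}=\sqrt{d_q/d_{p-1}}\,\mathbf B_{p,q}$. Hence (7) and (6) become
$$d_0\hat{\boldsymbol\Omega}_k=\sum_lx_l\phi_{l,k}\check{\mathbf H}_{l,k}^\dagger\langle\mathbf G_l\rangle+\sum_{q\ge1}d_q\mathbf U_{q,k}^\dagger\langle\hat{\mathbf W}_q\rangle+d_0\hat{\mathbf W}_0^k,$$
$$d_p\hat{\boldsymbol\Sigma}_{p+1}^R=\sum_lx_l\mathbf V_{l,p+1}^\dagger\langle\mathbf G_l\rangle+\sum_{q>p}d_q\mathbf B_{p+1,q}^\dagger\langle\hat{\mathbf W}_q\rangle,\qquad 0\le p<Q.$$
Multiply these by $\boldsymbol\Sigma_k$ and $\mathbf W_{p+1}$, respectively, and take traces. By (1), the results are the weighted column sums of (10):
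$$\sum_ix_iM_{i,k}=d_0\operatorname{Tr}(\boldsymbol\Sigma_k\hat{\boldsymbol\Omega}_k),\qquad\sum_ix_iM_{i,\bar p}=d_p\hat P_p^{\rm tx}.\tag{14}$$
The second identity also holds for $p=Q$, since $x_l\mathbf G_l=d_Q\hat{\boldsymbol\Sigma}_l$. Part 1 follows from (13) and (14).

For part 2 we may assume $\mathcal I_k>0$, so that $\boldsymbol\Sigma_k\neq0$. Balance at $k$ reads
$$d_0\operatorname{Tr}(\boldsymbol\Sigma_k\hat{\boldsymbol\Omega}_k)=x_k\operatorname{Tr}(\mathbf G_k\boldsymbol\Omega_k).$$
The left side is positive, so $x_k>0$, and $\mathbf N=(d_0/x_k)\hat{\boldsymbol\Omega}_k$ satisfies the hypothesis of Lemma 1. Since $\hat{\mathbf H}_{k,k}\langle\hat{\boldsymbol\Sigma}_k\rangle=(x_k/d_0)\check{\mathbf H}_{k,k}^\dagger\langle\mathbf G_k\rangle$, we obtain
$$\hat{\mathcal I}_k=\log\big|\mathbf I+\check{\mathbf H}_{k,k}^\dagger\mathbf G_k\check{\mathbf H}_{k,k}\mathbf N^{-1}\big|\ge\mathcal I_k.\qquad∎$$

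### C. Proof of Corollary 1

*The split network.* Write $\boldsymbol\Sigma_l=\sum_m\rho_{l,m}\mathbf t_{l,m}\mathbf t_{l,m}^\dagger$ with unit vectors $\mathbf t_{l,m}$. The transformations of [1] require $\rho_s>0$ and $\check{\mathbf H}_{l,l}\mathbf t_s\ne0$ for every stream $s=(l,m)$. We assume this, and that there is at least one stream. In particular, $\boldsymbol\Sigma,\mathbf F$ is nondegenerate.

Regard $s$ as a link from $T_l$ to $R_l$ with covariance $\rho_s\mathbf t_s\mathbf t_s^\dagger$. For $u=(k,n)$, put $\phi_{s,u}=\phi_{l,k}$ if $k\ne l$, and $\phi_{s,u}=1_{\{n>m\}}$ if $k=l$. In this split network,
$$\boldsymbol\Omega_{l,m}=\boldsymbol\Omega_l+\sum_{n>m}\check{\mathbf H}_{l,l}\langle\rho_{l,n}\mathbf t_{l,n}\mathbf t_{l,n}^\dagger\rangle.$$
The stream rates $\log|\boldsymbol\Omega_{l,m-1}|-\log|\boldsymbol\Omega_{l,m}|$ telescope to $\mathcal I_l$. The dual stream rates telescope, in the opposite order, to the dual rate of link $l$ under the covariances $\hat{\boldsymbol\Sigma}_k=\sum_n\hat{\boldsymbol\Sigma}_{k,n}$. Splitting changes no hop cost in either direction. It therefore suffices to show that Definitions 2 and 3, applied to the split network, give the transformations of [1].

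*The transformations of [1].* Let $\mathbf r_s$ be the unit vector along $\boldsymbol\Omega_s^{-1}\check{\mathbf H}_{l,l}\mathbf t_s$. Put
$$\Psi_{s,u}=\phi_{s,u}\big|\mathbf r_s^\dagger\check{\mathbf H}_{l,k}\mathbf t_u\big|^2,\qquad\mathbf D=\operatorname{diag}\big(\rho_s/(\mathbf r_s^\dagger\boldsymbol\Omega_s\mathbf r_s)\big),$$
and, for $p<Q$ and $q\ge1$,
$$\begin{aligned}(\mathbf n_p)_s&=\mathbf r_s^\dagger\mathbf V_{l,p+1}\langle\mathbf W_{p+1}\rangle\mathbf r_s,&(\mathbf n_Q)_s&=\mathbf r_s^\dagger\mathbf W_{Q+1}^l\mathbf r_s,\\(\hat{\mathbf n}_q)_s&=\mathbf t_s^\dagger\mathbf U_{q,l}^\dagger\langle\hat{\mathbf W}_q\rangle\mathbf t_s,&(\hat{\mathbf n}_0)_s&=\mathbf t_s^\dagger\hat{\mathbf W}_0^l\mathbf t_s.\end{aligned}$$
Since $(\mathbf D^{-1}-\boldsymbol\Psi)\boldsymbol\rho=\sum_{p=0}^Q\mathbf n_p>0$, we have $\mathbf D\boldsymbol\Psi\boldsymbol\rho<\boldsymbol\rho$ entrywise, and the series $\sum_{t\ge0}(\mathbf D\boldsymbol\Psi)^t\mathbf D$ converges. Hence $\mathbf K=(\mathbf D^{-1}-\boldsymbol\Psi^T)^{-1}$ exists, and $\mathbf K\ge\mathbf D$ entrywise.

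Both transformations of [1] use the relay matrices in (11), together with
$$\hat{\boldsymbol\Sigma}_l=\sum_m\beta_{l,m}\mathbf r_{l,m}\mathbf r_{l,m}^\dagger,\qquad\boldsymbol\beta=\mathbf K\sum_{q=0}^Qd_q\hat{\mathbf n}_q.\tag{15}$$
(Our $d_q$ is $\tilde d_{q+1}$ in [1].) Type I takes all $d_q=1$. Type II takes for $\mathbf d$ the dominant eigenvector, scaled so that $d_Q=1$, of the matrix
$$A_{p,q}=\big(\mathbf n_p^T\mathbf K\hat{\mathbf n}_q+M_{\bar q,\bar p}\big)/P_p^{\rm tx},\qquad0\le p,q\le Q.$$

*Identification.* In the split network, the matrix inversion lemma gives $\mathbf G_s=g_s\mathbf r_s\mathbf r_s^\dagger$ with $g_s>0$. Take the weights of Definition 2 or 3, scale them so that $d_Q=1$, and put $\beta_s=x_sg_s$. Then (11) gives $\hat{\boldsymbol\Sigma}_s=\beta_s\mathbf r_s\mathbf r_s^\dagger$. The balance equations at the streams $s$, divided by $\rho_s$, read
$$\boldsymbol\Psi^T\boldsymbol\beta+\sum_qd_q\hat{\mathbf n}_q=\mathbf D^{-1}\boldsymbol\beta.$$
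This is (15), which settles Type I.

For Type II, balance at $\bar p$ reads $\mathbf n_p^T\boldsymbol\beta+\sum_qd_qM_{\bar q,\bar p}=d_pP_p^{\rm tx}$. With (15), this says $\mathbf A\mathbf d=\mathbf d$. The nonnegative matrix $\mathbf A$ is irreducible, because $A_{p,p+1}>0$ for $p<Q$ and $A_{Q,0}>0$. By the Perron–Frobenius theorem [13, Ch. 8], a positive eigenvector of such a matrix belongs to its spectral radius, which is a simple eigenvalue. So $\mathbf d$ is the dominant eigenvector used in [1]. ∎
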